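\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\An}{\mathcal{A}n}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\condF}{\ensuremath{(\mathrm{F}_p)}}
\newcommand{\condC}{\ensuremath{(\mathrm{C}_p)}}
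\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{label=(\arabic*)}

\title{A criterion for unstable arithmetic fracture squares in $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Postnikov-complete $\infty$-topoi in which every nilpotent sheaf is the pullback of its arithmetic fracture square. They are those in which $p$-completion of complexes commutes with direct sums of increasing connectivity, for each prime $p$ involved. This yields fracture squares without enough points and without uniform dimension bounds, and for replete topoi. It also shows that fracture squares fail on the Hilbert cube, and that they exist for \'etale hypersheaves on a field exactly when its virtual cohomological dimensions at these primes are finite.
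\end{abstract}

\tableofcontents

\section{Introduction}

Fix a set of primes $P$ and put $R = \Z[1/p : p \in P]$. Every $\infty$-topos $\X$ carries the $R$-localization $L_R$ of Asok--Fasel--Hopkins \cite{AFH} and the $p$-completions $L_p$ of Mattis \cite{MatP}. We say that $\X$ \emph{has $R$-fracture squares} if
\begin{equation}\label{sq:fracture}
\begin{tikzcd}
X \arrow[r] \arrow[d] & \prod_{p \in P} L_p X \arrow[d] \\
L_R X \arrow[r] & L_R \prod_{p \in P} L_p X
\end{tikzcd}
\end{equation}
is cartesian for every nilpotent $X \in \X_*$. For anima this goes back to Sullivan and Bousfield--Kan \cite{BK}. The most general earlier result that we know of is the following.

\begin{thm*}[Mattis \cite{MatF}]
An $\infty$-topos with a locally finite-dimensional cover has $R$-fracture squares.
\end{thm*}

Such a cover is a jointly conservative family of limit-preserving inverse image functors $f_i^* \colon \X \to \mathcal U_i$, where $\mathcal U_i$ has enough points and is locally of homotopy dimension $\le n_i$. It forces $\X$ to be Postnikov-complete and to have enough points. The same hypothesis is used in the later papers \cite{MatE,BEM}. Scoccola \cite{Sco} constructs fracture squares in homotopy type theory, but these involve only localizations, and his nilpotent types are truncated.

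One would like to remove the hypothesis altogether. We show that this is impossible, and we find the exact condition in the Postnikov-complete case. Write $\D(\X)$ for the $\infty$-category of $H\Z$-modules in the stabilization of $\X$. Call $T \in \X$ \emph{$p$-torsion} if its homotopy sheaves $\pi_k T \in \X_{/T}$ are $p$-power torsion for $k \ge 2$. Consider two conditions on $\X$.
\begin{itemize}[leftmargin=3.5em]
\item[\condF] Whenever $E_m \in \D(\X)$ is $m$-connective for all $m \ge 1$, the map $\bigoplus_m L_p E_m \to \prod_m L_p E_m$ is an equivalence.
\item[\condC] Every $p$-torsion sheaf is the limit of its Postnikov tower.
\end{itemize}
If $\X$ is Postnikov-complete, then \condC{} holds and $\bigoplus E_m \cong \prod E_m$. In that case \condF{} says that $L_p$ preserves these sums.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\X$ be a hypercomplete $\infty$-topos.
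\begin{enumerate}
\item If $\X$ has $R$-fracture squares, then \condF{} holds for all $p \in P$.
\item If \condF{} and \condC{} hold for all $p \in P$, then $\X$ has $R$-fracture squares.
\end{enumerate}
In particular, a Postnikov-complete $\infty$-topos has $R$-fracture squares if and only if it satisfies \condF{} for all $p \in P$.
\end{introthm}

The conditions are easy to verify in practice. Already the first case below contains the theorem of Mattis.

\begin{introthm}[Proposition \ref{prop:examples}]\label{intro:examples}
A hypercomplete $\infty$-topos has $R$-fracture squares in each of the following cases.
\begin{enumerate}
\item It is generated by objects of finite, possibly unbounded, homotopy dimension.
\item For each $p \in P$ there is $d_p$ such that every object is covered by objects of $p$-cohomological dimension $\le d_p$.
\item Countable products lower the connectivity of maps by a bounded amount. This includes hypersheaves on any replete topos.
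\end{enumerate}
\end{introthm}

In the other direction, the criterion produces counterexamples.

\begin{introthm}[Propositions \ref{prop:cube}, \ref{prop:fields} and \ref{prop:adams}]\label{intro:counter}
Suppose that $R \neq \Z$.
\begin{enumerate}
\item The $\infty$-topos of hypersheaves on the Hilbert cube does not have $R$-fracture squares. Neither does its Postnikov completion, which has enough points.
\item The $\infty$-topos of \'etale hypersheaves on a field $k$ has $R$-fracture squares if and only if $k$ has finite virtual $p$-cohomological dimension for all $p \in P$.
\item Condition \condC{} cannot be omitted from Theorem \ref{intro:main}(2), even if there are enough points.
\end{enumerate}
\end{introthm}

For truncated sheaves neither condition is needed. The next statement is proved in \cite{MatF} when there are enough points.

\begin{introthm}[Corollary \ref{cor:truncated-fracture}]
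In a hypercomplete $\infty$-topos, \eqref{sq:fracture} is cartesian for every truncated nilpotent $X$.
\end{introthm}

We do not know whether \condC{} is necessary. So the classification remains incomplete for hypercomplete $\infty$-topoi which satisfy \condF{} but not \condC{}. Non-hypercomplete $\infty$-topoi are not treated.

\subsection*{Methods and earlier work}
The difficulty is that all homotopy sheaves of $X$ can contribute to $\pi_1 L_p X$, so that $L_p X$ need not be nilpotent. We show that under \condF{} and \condC{} it is still \emph{locally} nilpotent. The passage from complexes to unstable objects uses an integral lattice in Quillen's Lie model \cite{Qui} and the connectivity theorem of Curtis \cite{Cur}. Points are replaced by a version of the completeness theorem for countable geometric theories \cite{MakR}. The treatment of truncated sheaves and the use of the Postnikov tower follow \cite{MatP,MatF}.

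For necessity we let $\Z$ act through Jordan blocks of growing size. The resulting fundamental groups resemble the completed lamplighter groups of \cite{IM}. We combine the solvability of acyclic systems of equations in homologically local groups \cite{FOS} with the local modules of Casacuberta--Peschke \cite{CP}.

\subsection*{Notation}
From now on $\X$ is a hypercomplete $\infty$-topos. Its objects are called sheaves, and nilpotent sheaves are pointed and connected. Connectivity conventions are those of \cite{HTT}. A statement about sections over $U$ holds \emph{locally} if it holds on each member of some cover of $U$.
\begin{center}
\begin{tabular}{l|l}
$\An$ & the $\infty$-category of anima \\
$X(U)$ & the anima (or complex) of sections of $X$ over $U \in \X$ \\
$X[1/p]$, $X_{(p)}$, $X_\Q$ & the localizations of $X$ for the rings $\Z[1/p]$, $\Z_{(p)}$, $\Q$ \\
$\tau_{\ge n} X$ & the $n$-connective cover of a pointed sheaf \\
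$H_*(X)$ & the homology sheaves of $X$ with coefficients in $\Fp$ \\
$E \sslash p^r$, $L_p E$ & the cofiber of $p^r$ on $E \in \D(\X)$, and $\lim_r E \sslash p^r$
\end{tabular}
\end{center}

\section{Transfer from Anima to \texorpdfstring{$\infty$}{infinity}-Topoi}

This section recalls the two localizations and provides a substitute for arguing on stalks.

A sheaf $X$ is $R$-local if the degree $p$ maps of the spheres induce equivalences $X^{S^n} \to X^{S^n}$ for all $p \in P$ and $n \ge 1$. This condition involves only finite limits. Hence $L_R$ commutes with filtered colimits and with inverse image functors. It also preserves finite products, since $R$-local equivalences are stable under products with a fixed object.

The functor $L_p$ is the localization at the \emph{$p$-equivalences}, the maps $f$ for which $\Sigma^\infty_+ f \sslash p$ is invertible. For $\ell \ne p$ the degree $\ell$ maps are $p$-equivalences, so $p$-complete sheaves are $\Z_{(p)}$-local. Both kinds of equivalence induce isomorphisms on $\pi_0$. Therefore subobjects of local objects are local, and both localizations preserve connected sheaves.

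Let $I$ be a finite poset. Let $\mathcal K \subset \Fun(I, \An_*)$ be the full subcategory generated under finite colimits by the free diagrams on $S^0$. A diagram $D \in \Fun(I, \X_*)$ defines a left exact functor $\mathcal K^{\mathrm{op}} \to \X$, $K \mapsto D^K$, with $D^K(U) = \Map(K, D(U))$. By \cite[Proposition 6.1.5.2]{HTT} it extends to a left exact, colimit-preserving functor
\[ \Fun(\mathcal K, \An) \to \X, \qquad F \mapsto F(D). \]
For $\X = \An$, the functor $D \mapsto F(D)$ is the extension of $F$ by filtered colimits.

\begin{defn}
A property of $D$ is \emph{geometric} if it states that the maps $\alpha_i(D)$ are effective epimorphisms, for a countable family $\alpha_i \colon F_i \to G_i$ in $\Fun(\mathcal K, \An)$ such that all the sets $\pi_0 G_i(K)$ are countable.
\end{defn}

\begin{lem}[Transfer]\label{lem:transfer}
An implication between geometric properties which holds in $\An$ also holds in $\X$.
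\end{lem}
\begin{proof}
Let $D$ satisfy the hypothesis $(\alpha_i)_i$, and let $\beta \colon F \to G$ be one of the maps in the conclusion. Write $h^K = \Map(K,-)$. Fix $g \colon h^K \to G$, and let $W \subset D^K$ be the image of $(F \times_G h^K)(D)$. Since such maps $g$ cover $G$, it is enough to prove $W = D^K$. Call a map $K \to L$ in $\mathcal K$ \emph{bad} if $D^L \to D^K$ does not factor through $W$. Suppose that $\mathrm{id}_K$ is bad.

Let $K \to L$ be bad and let $e \in \pi_0 G_i(L)$. The map $(F_i \times_{G_i} h^L)(D) \to D^L$ is an effective epimorphism. So $D^L$ is covered by the $D^{L'}$, where $L \to L'$ runs through the maps for which the image of $e$ lifts to $F_i(L')$. One of the composites $K \to L'$ must be bad.

At each stage there are only countably many pairs $(i,e)$. Diagonal enumeration therefore gives a sequence $K = L_0 \to L_1 \to \cdots$ in which all $K \to L_j$ are bad and every element of every $\pi_0 G_i(L_j)$ eventually lifts. The diagram of anima $\colim_j L_j$ satisfies the hypothesis, hence the conclusion. Thus $g$ lifts to some $F(L_j)$. Then $K \to L_j$ is not bad, a contradiction.
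\end{proof}

Functors built from the entries of $D$ by finite limits, countable colimits, truncations and $L_R$ are of the form $F(D)$, with each $F(K)$ a countable complex. This includes homotopy sheaves, stable homotopy sheaves and homology sheaves. Connectivity of a map between such functors is a geometric property, as one sees from its iterated diagonals. By hypercompleteness, so is invertibility. For example, transfer shows that the $p$-equivalences are the $H_*$-isomorphisms.

For sections $g$ of $\pi_1 X$ and $y$ of $\pi_k X$, $k \ge 1$, put $[g,y] = ({}^g y) y^{-1}$. We call $[g_1,[g_2, \dots, [g_c,y]]]$ a \emph{bracket of length $c$}. A pointed connected sheaf is nilpotent if and only if there are \emph{bounds} $c_k$ such that all brackets of length $c_k$ in $\pi_k X$ vanish. Nilpotence with given bounds is geometric.

\section{\texorpdfstring{$p$}{p}-Equivalences of Nilpotent Sheaves}

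In this section we treat truncated sheaves, and reduce the fracture square to one prime at a time. We use three standard facts.
\begin{enumerate}[label=(N\arabic*), leftmargin=3.5em]
\item Connected coverings and truncations of nilpotent sheaves are nilpotent. So is $\tau_{\ge 1}\fib(f)$ for a map $f$ of nilpotent sheaves.
\item If $X$ is nilpotent, then $L_R X$ is nilpotent with the same bounds, and $\pi_k L_R X$ is the $R$-localization of $\pi_k X$. On nilpotent sheaves $L_R$ commutes with $\tau_{\le n}$ and $\tau_{\ge 1}\fib$, and preserves coverings and maps with connected fibers. The kernel of $\pi_k X \to \pi_k X[1/p]$ is $p$-power torsion, and every section of the target locally has a $p^r$-th power in the image, for some $r$. Finally, $\tilde H_*(X[1/p]) = 0$.
\item A truncated nilpotent sheaf is obtained from $*$ in finitely many steps, each of which takes the fiber of a pointed map to some $K(A,n)$ with $n \ge 2$.
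\end{enumerate}
Here (N1) follows from the long exact sequence. Fact (N2) is transferred from anima \cite{BK,HMR,CP}. For (N3) see \cite[Lemma A.15]{MatP}, or \cite[Section 2]{Sco} for a proof without points.

\begin{lem}\label{lem:squares}
Consider a square of pointed sheaves with $B$ connected:
\[
\begin{tikzcd}[sep=small]
A \arrow[r] \arrow[d] & C \arrow[d] \\ B \arrow[r] & D.
\end{tikzcd}
\]
It is cartesian if and only if $\fib(A \to B) \to \fib(C \to D)$ is an equivalence. Suppose that it is cartesian.
\begin{enumerate}
\item If $A$ is connected, then $A \cong B \times_{\tau_{\ge 1} D} \tau_{\ge 1} C$.
\item If $C$ and $D$ are connected, then $A$ is connected if and only if $\pi_1 D = \pi_1 C \cdot \pi_1 B$ as sheaves.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because $* \to B$ is an effective epimorphism. For (1), the map from $A$ to the subobject $C \times_D \tau_{\ge 1} D$ of $C$ is a base change of the effective epimorphism $B \to \tau_{\ge 1} D$. So this subobject is connected and equals $\tau_{\ge 1} C$. Part (2) follows from the fiber sequence $\Omega D \to A \to B \times C$.
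\end{proof}

\begin{lem}\label{lem:peq}
A map $X \to Y$ of nilpotent sheaves is a $p$-equivalence if and only if $X \to X[1/p] \times_{Y[1/p]} Y$ is an equivalence.
\end{lem}
\begin{proof}
By transfer we may work in $\An$. If $L_p X \cong L_p Y$, apply the pasting law to the classical $\Z[1/p]$-fracture squares of $X$ and $Y$. Conversely, $L_p$ preserves cartesian squares of connected nilpotent anima \cite{Ron}, and it sends $X[1/p]$ and $Y[1/p]$ to $*$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $F \to X \to B$ be a fiber sequence of nilpotent sheaves such that $L_p X$ and $L_p B$ are nilpotent. Then $L_p F \cong \tau_{\ge 1} \fib(L_p X \to L_p B)$.
\end{lem}
\begin{proof}
The right-hand side $F'$ is nilpotent and $p$-complete. Take the cartesian squares of Lemma \ref{lem:peq} for $X \to L_p X$ and $B \to L_p B$, and pass to fibers. By Lemma \ref{lem:squares}(1) and (N2) we get $F \cong F[1/p] \times_{F'[1/p]} F'$. So $F \to F'$ is a $p$-equivalence.
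\end{proof}

\begin{lem}\label{lem:infinite-loop}
If $E \in \D(\X)$ is $1$-connective, then $L_p \Omega^\infty E \cong \tau_{\ge 1} \Omega^\infty L_p E$.
\end{lem}
\begin{proof}
The sheaf $\Omega^\infty L_p E$ is $p$-complete by adjunction, hence so is its connected cover. Let $C$ be the cofiber of $E \to L_p E$, on which $p$ is invertible, and put $E' = \tau_{\ge 1} L_p E$. The cofiber of $E \to E'$ is $\tau_{\ge 1} C$, so $E \cong E[1/p] \times_{E'[1/p]} E'$. Now apply $\Omega^\infty$, (N2) and Lemma \ref{lem:peq}.
\end{proof}

\begin{cor}\label{cor:truncated}
Let $X$ be truncated and nilpotent. Then $L_p X$ is truncated and nilpotent, and $(L_p X)[1/p]$ is $\Q$-local. For every $U$, the base component of the anima $(L_p X)(U)$ is nilpotent.
\end{cor}
\begin{proof}
The first claim follows from (N3) by induction, using Lemmas \ref{lem:fiber} and \ref{lem:infinite-loop}. The second follows from (N2), since $L_p X$ is $\Z_{(p)}$-local. For the last, apply (N3) to $L_p X$ and use (N1) in $\An$, noting that $K(A,n)(U)$ is an infinite loop space.
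\end{proof}

\begin{prop}\label{prop:one-prime}
Let $X$ be nilpotent and put $Y_p = L_p X$. Suppose that for every $p \in P$ the sheaf $Y_p[1/p]$ is $\Q$-local and $X \cong X[1/p] \times_{Y_p[1/p]} Y_p$. Then \eqref{sq:fracture} is cartesian.
\end{prop}
\begin{proof}
For finite $S \subset P$, let $L_S$ be the localization that inverts the primes in $S$. Consider
\[
\begin{tikzcd}
X \arrow[r] \arrow[d] & \prod_{p \in S} X_{(p)} \arrow[r] \arrow[d] & \prod_{p \in S} Y_p \arrow[d] \\
L_S X \arrow[r] & \prod_{p \in S} X_\Q \arrow[r] & \prod_{p \in S} Y_p[1/p].
\end{tikzcd}
\]
For nilpotent anima, the outer rectangle is cartesian by the classical theorem and the right square by Lemma \ref{lem:peq}. So the left square is cartesian in $\An$, and by transfer in $\X$. For $S = \{p\}$ the outer rectangle in $\X$ is cartesian by assumption. Comparing vertical fibers shows that the right square is cartesian in this case. Taking products, the right square, and then the rectangle, is cartesian for every $S$.

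Put $Y = \prod_{p \in P} Y_p$. The factor $Y' = \prod_{p \notin S} Y_p$ is $L_S$-local, so $L_S Y \cong Y' \times \prod_{p \in S} Y_p[1/p]$. It follows that $X \cong L_S X \times_{L_S Y} Y$. Now take the filtered colimit over $S$, using $L_R \cong \colim_S L_S$.
\end{proof}

\begin{cor}\label{cor:truncated-fracture}
The square \eqref{sq:fracture} is cartesian for every truncated nilpotent $X$.
\end{cor}
\begin{proof}
Combine Corollary \ref{cor:truncated}, Lemma \ref{lem:peq} and Proposition \ref{prop:one-prime}.
\end{proof}

\section{Locally Nilpotent Sheaves}

We next introduce a weak form of nilpotence which still controls the localization at $\Z[1/p]$.

\begin{defn}
A pointed connected sheaf $Y$ is \emph{locally nilpotent} if the following holds for all $k \ge 1$. Given sections $g_1, \dots, g_s$ of $\pi_1 Y$ and $y$ of $\pi_k Y$ over $U$, there is locally on $U$ an integer $c$ such that all brackets $[g_{i_1}, \dots, [g_{i_c}, y]]$ vanish.
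\end{defn}

This property is geometric: it says that countably many specified subsheaves cover $(\pi_1 Y)^s \times \pi_k Y$.

\begin{lem}\label{lem:factor}
Every pointed map from a finite connected complex $K$ to a locally nilpotent anima $Y$ factors through a nilpotent anima.
\end{lem}
\begin{proof}
The image $G$ of $\pi_1 K$ in $\pi_1 Y$ is finitely generated, and all sufficiently long commutators in its generators vanish. So $G$ is nilpotent. In particular it is finitely presented and $\Z[G]$ is Noetherian. Let $J$ be the augmentation ideal. As a left ideal, $J^c$ is generated by the products $(g_{i_1}-1)\cdots(g_{i_c}-1)$ formed from generators of $G$. Hence every finitely generated $G$-submodule of $\pi_k Y$, $k \ge 2$, is killed by a power of $J$. It is therefore finitely generated over $\Z$.

We construct finite complexes $K \subset K_1 \subset K_2 \subset \cdots$ over $Y$ with $\pi_1 K_n = G$, such that $\pi_k K_n$ is a finitely generated $G$-submodule of $\pi_k Y$ for $2 \le k \le n$. Attaching finitely many $2$-cells to $K$ gives $K_1$. Given $K_n$, with universal cover $\tilde K_n$, the Hurewicz theorem gives an exact sequence
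\[ H_{n+2}(\tau_{\le n} \tilde K_n; \Z) \to \pi_{n+1} K_n \to H_{n+1}(\tilde K_n; \Z). \]
The left term is finitely generated over $\Z$ by Serre's theorem, and the right term is finitely generated over $\Z[G]$. So the kernel of $\pi_{n+1} K_n \to \pi_{n+1} Y$ is finitely generated over $\Z[G]$. Killing it by finitely many $(n+2)$-cells gives $K_{n+1}$. The union of the $K_n$ is nilpotent.
\end{proof}

\begin{cor}\label{cor:locnil}
Let $Y \in \X_*$ be locally nilpotent. Then $\tilde H_*(Y[1/p]) = 0$. Moreover, every section of $\pi_k Y[1/p]$ locally has a $p^r$-th power in the image of $\pi_k Y$, for some $r$.
\end{cor}
\begin{proof}
By transfer we may work in $\An$. Write $Y$ as a filtered colimit of finite connected complexes $K$. A homology or homotopy class of $Y[1/p]$ comes from some $K[1/p]$. By Lemma \ref{lem:factor} it comes from $N[1/p]$ for a nilpotent anima $N$ over $Y$. Now use (N2).
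\end{proof}

\section{Completion along the Postnikov Tower}

Fix a prime $p$, and assume in this section that $\X$ satisfies \condC{}. For nilpotent $X$ we define a $p$-complete sheaf
\[ \widehat X = \tau_{\ge 1} \lim_n L_p \tau_{\le n} X. \]
We will show that it is locally nilpotent if \condF{} holds.

Call a map from $T$ to a tower $(T_n)_n$ an \emph{approximation} if the connectivity of $T \to T_n$ tends to $\infty$. If in addition $T$ and all $T_n$ are the limits of their Postnikov towers, then $T \cong \lim_n T_n$, by exchanging limits.

\begin{lem}\label{lem:hat}
The functor $X \mapsto \Omega \widehat X$ has the following properties.
\begin{enumerate}
\item It sends approximations of nilpotent sheaves by nilpotent sheaves to limit diagrams.
\item It sends fiber sequences of nilpotent sheaves to fiber sequences.
\item It sends $\Omega^\infty E$ to $\Omega^{\infty+1} L_p E$ if $E \in \D(\X)$ is $1$-connective.
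\item It sends $X$ to $\Omega X_{(p)}$ if $X$ is simply connected and each $\pi_k X$ is killed by a positive integer.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by exchanging limits. For (2), let $F \to X \to B$ be the sequence. Apply Lemma \ref{lem:fiber} to $F_n = \fib(\tau_{\le n} X \to \tau_{\le n} B)$, and apply (1) to the approximation $F \to (F_n)_n$.

By \condC{} we have $E \sslash p^r \cong \lim_n (\tau_{\le n} E) \sslash p^r$, and so $L_p E \cong \lim_n L_p \tau_{\le n} E$. Thus (3) follows from Lemma \ref{lem:infinite-loop}.

In (4), the sheaf $\tau_{\le n} X_{(p)}$ is built as in (N3) from sheaves $K(A,k)$ with $A$ killed by a power of $p$. So it is $p$-complete and equals $L_p \tau_{\le n} X$. Now apply \condC{} to $X_{(p)}$.
\end{proof}

To compare $\Omega \widehat X$ with a complex we need an algebraic construction. For a free group $F$ with lower central series $\gamma_n F$, put $\lie_n F = \gamma_n F / \gamma_{n+1} F$. By the Magnus--Witt theorem, this is the weight $n$ part of the free Lie ring on $F_{\mathrm{ab}}$.

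\begin{lem}\label{lem:lattice}
There are positive integers $d_n$ and a functor $\g$ from free groups to abelian groups with the following natural structure.
\begin{enumerate}
\item A complete filtration $\g = \g^1 \supset \g^2 \supset \cdots$ with $\g^n F / \g^{n+1} F = d_n^{-1} \lie_n F \subset \Q \otimes \lie_n F$.
\item A second group law $*$ with unit $0$, which descends to $\g_n = \g/\g^{n+1}$ and to $\g_n/p^r$. The kernels of $\g_n \to \g_{n-1}$ and $\g_n/p^r \to \g_{n-1}/p^r$ are central, and $*$ agrees with $+$ on them.
\item A homomorphism $\log \colon F \to (\g F, *)$ which sends $\gamma_n F$ into $\g^n F$ and induces the inclusion $\lie_n F \subset d_n^{-1} \lie_n F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $*$ be the Baker--Campbell--Hausdorff product. Choose $b_n \ge 1$ such that $b_n$ times its degree $n$ term is an integral combination of iterated Lie brackets. Put $d_1 = 1$ and $d_n = b_n d_{n-1}^n$. Choose a basis of $F$ and set
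\[ \g F = \prod_n d_n^{-1} \lie_n F \subset \prod_n \Q \otimes \lie_n F. \]

We claim that $\g F$ is closed under the multilinear operations
\[ \mu_k(u_1, \dots, u_k) = d_k^{-1} [u_1, [u_2, \dots, u_k]], \qquad k \ge 2. \]
Let $u_i$ have weight $j_i$, and put $j = \sum j_i$. If $j = k$, the result has denominator $d_k$. If $j > k$, the denominator is $d_k d_{j_1} \cdots d_{j_k}$. This is a product of at most $j$ divisors of $d_{j-1}$, so it divides $d_j$. This proves the claim.

In each weight, $u * v - u - v$ is a finite integral combination of the $\mu_k$ evaluated on $u$ and $v$. This gives (2). Define $\log$ by sending each basis element $s$ to its class in $\lie_1 F$. Then (3) holds, since the leading term of a group commutator is the Lie bracket.

A homomorphism $\phi \colon F \to F'$ induces the continuous map of rational Lie algebras which sends $s$ to $\log \phi(s)$. This map commutes with $\log$, so the construction is compatible with composition. The group $d_n^{-1} \lie_n F$ is spanned by the elements $\mu_n(s_1, \dots, s_n)$, where $\mu_1 = \mathrm{id}$. By the claim, their images lie in $\g^n F'$. So $\g$ is functorial for all homomorphisms, whether or not they preserve the bases.
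\end{proof}

\begin{prop}\label{prop:linear}
Let $m \ge 2$ and let $Z \in \X_*$ be $(m+1)$-connective. There are an $m$-connective $E \in \D(\X)$ and a pointed map $\Omega \widehat Z \to \Omega^\infty L_p E$ whose fiber over the base point is $(m-1)$-connective.
\end{prop}
\begin{proof}
First let $K$ be an $(m+1)$-connective reduced simplicial set, and let $G$ be its Kan loop group. This is an $(m-1)$-connected free simplicial group with $BG \simeq K$. By \cite{Cur}, the group $\gamma_n G$ is $(m-1+\lceil \log_2 n \rceil)$-connected. The same then holds for $\lie_n G$. Hence $\g G$ is $m$-connective, and both $G \to (G/\gamma_{n+1} G)_n$ and $\g G \to (\g_n G)_n$ are approximations.

The fiber of $B(G/\gamma_{n+1} G) \to B(\g_n G, *)$ is an iterated fibration with fibers $(\lie_i G)/d_i$, $i \le n$. So the fiber of $BG \to B(\g G, *)$ is $m$-connective, and each of its homotopy groups is killed by a positive integer independent of $K$.

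The functors $K \mapsto \lie_n G$ preserve weak equivalences, because they are obtained by applying a functor degreewise to the free simplicial abelian group $G_{\mathrm{ab}}$. Hence all the constructions above define functors on $(m+1)$-connective pointed anima. Present $\X$ as a left exact localization of a presheaf $\infty$-category. Then $Z$ is the sheafification of its sectionwise $(m+1)$-connective cover. Apply the constructions sectionwise to this cover, and sheafify.

From $\g$, $\g_n$ and $\g_n/p^r$ with the law $*$ we obtain group objects $H$, $H_n$ and $H_{n,r}$. With the law $+$ we obtain $m$-connective complexes $E$, $E_n$ and $E_n \sslash p^r$; here we use that $\g_n$ is torsion-free. As pointed sheaves, $H_{n,r} = \Omega^\infty(E_n \sslash p^r)$. We also obtain a map $Z \to BH$ whose fiber $F$ is $m$-connective and has homotopy sheaves of finite exponent. By Lemma \ref{lem:hat}(2) and (4), the fiber of $\Omega \widehat Z \to \Omega \widehat{BH}$ is $\Omega F_{(p)}$, which is $(m-1)$-connective.

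It remains to identify $\Omega \widehat{BH}$ with $\Omega^\infty L_p E$. Put $A_n = \fib(E_n \to E_{n-1})$. The central extensions of Lemma \ref{lem:lattice}(2) give compatible fiber sequences
\begin{gather*}
BH_n \to BH_{n-1} \to \Omega^\infty \Sigma^2 A_n, \\
BH_{n,r} \to BH_{n-1,r} \to \Omega^\infty \Sigma^2 (A_n \sslash p^r).
\end{gather*}
By induction on $n$ and Lemma \ref{lem:hat}(2) and (3), the map $\Omega \widehat{BH_n} \to \lim_r \Omega \widehat{BH_{n,r}}$ is an equivalence. Its target is $\lim_r H_{n,r}$ by Lemma \ref{lem:hat}(4). Finally, Lemma \ref{lem:hat}(1) and \condC{} give
\[ \Omega \widehat{BH} \cong \lim_r \lim_n \Omega^\infty(E_n \sslash p^r) \cong \lim_r \Omega^\infty(E \sslash p^r) = \Omega^\infty L_p E. \qedhere \]
\end{proof}

\begin{rmk}\label{rmk:elementwise}
The cofiber of the map in \condF{} is $Q = \colim_c \prod_{m > c} L_p E_m$. So in any hypercomplete $\X$, condition \condF{} is equivalent to the following statement. For all $k \in \Z$, $U \in \X$ and classes $a_m \in \pi_k((L_p E_m)(U))$, locally on $U$ all but finitely many $a_m$ vanish.
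\end{rmk}

\begin{prop}\label{prop:locnil}
If \condF{} holds, then $\widehat X$ is locally nilpotent for every nilpotent $X$.
\end{prop}
\begin{proof}
Working locally, we may assume that the given sections come from elements $g_1, \dots, g_s \in \pi_1(\widehat X(U))$ and $y \in \pi_k(\widehat X(U))$. Let $m \ge k+2$ and put $Z_m = \tau_{\ge m+1} X$. By Corollary \ref{cor:truncated} there is $c_m$ such that all brackets of length $c_m$ vanish in $\pi_k((L_p \tau_{\le m} X)(U))$. By Lemma \ref{lem:hat}(2), each of the finitely many brackets $[g_{i_1}, \dots, [g_{i_{c_m}}, y]]$ lifts to $\pi_k(\widehat Z_m(U))$. Choose such lifts.

Let $\lambda_m \colon \Omega \widehat Z_m \to \Omega^\infty L_p E_m$ be as in Proposition \ref{prop:linear}. The images of the lifts form a class $a_m \in \pi_{k-1}((L_p E'_m)(U))$, where $E'_m$ is a finite sum of copies of $E_m$. By Remark \ref{rmk:elementwise}, locally on $U$ some $a_m$ vanishes. For this $m$ the lifts come from $\pi_{k-1}$ of $\fib(\lambda_m)$. That fiber is $(m-1)$-connective, so the lifts vanish locally. Hence so do the brackets.
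\end{proof}

\section{Necessity of the Linear Condition}

In this section we fix $p \in P$ and assume that $\X$ has $R$-fracture squares. We do not assume \condC{}.

Let $\widehat\Z_p = \lim_r \Z/p^r$, the limit being formed in $\X$. This sheaf of rings is torsion-free, and $\widehat\Z_p/p^r = \Z/p^r$. Write its additive group multiplicatively as $\Gamma = \{t^u : u \in \widehat\Z_p\}$, and put $\Gamma' = \Gamma[1/p]$. Then $\Gamma'$ is uniquely divisible, and $\Gamma'/\Gamma$ is the constant sheaf $\Z[1/p]/\Z$. By Lemma \ref{lem:infinite-loop}, $L_p S^1 = B\Gamma$.

\begin{lem}\label{lem:divisible}
Let $X$ be nilpotent, with $\pi_1 X$ the constant sheaf $\Z$ generated by $t$. Put $G = \pi_1 L_p X$ and $G_R = \pi_1 L_R L_p X$. Then $G \to G_R$ is injective and $G_R = G \cdot t^R$. The kernel of $G \to \Gamma$ is $p$-divisible.
\end{lem}
\begin{proof}
Put $Y = \prod_{\ell \in P} L_\ell X$. The map $G \to G_R$ is a direct factor of $\pi_1 Y \to \pi_1 L_R Y$, and $\pi_1 L_R X = R$. Since \eqref{sq:fracture} is cartesian, Lemma \ref{lem:squares}(2) gives $G_R = G \cdot t^R$. Also $\Z \to R \times_{\pi_1 L_R Y} \pi_1 Y$ is an epimorphism. As $\Z \to R$ is injective, so is $\pi_1 Y \to \pi_1 L_R Y$.

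Let $g$ be a section of the kernel. Locally, its $p$-th root in $G_R$ has the form $h t^r$ with $h \in G$ and $r \in R$. The map $G \to \Gamma'$ extends to $G_R$, which shows that $t^r \in \Gamma$. So we may assume $r \in R \cap \Z_{(p)}$. The group $G$ is uniquely $\ell$-divisible for $\ell \neq p$, hence $t^r \in G$. Thus the root lies in $G$. It lies in the kernel because $\Gamma$ is torsion-free.
\end{proof}

\begin{lem}\label{lem:jordan}
For $m \ge 1$, let $E_m \in \D(\X)$ be $(m+1)$-connective and let $a_m \in \pi_1((L_p E_m)(U))$. Then locally on $U$:
\begin{enumerate}
\item all $a_m$ are divisible by $p$;
\item there are integers $e$ and $c$ such that $p^e a_m = 0$ for all $m \ge c$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: a nilpotent sheaf and a complete sheaf.} Let the generator $t$ of $\Z$ act on $\Z[x]/x^{2m}$ by multiplication with $1+x$, and form the homotopy orbits
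\[ X = \Big( \Omega^\infty \bigoplus_m E_m \otimes \Z[x]/x^{2m} \Big)_{h\Z}. \]
Then $\pi_1 X = \Z$. Only finitely many summands contribute to each $\pi_k X$, so $X$ is nilpotent.

Consider the sheaf of rings $\mathcal O = \lim_r \Z[x]/(p^r, x^r) = \widehat\Z_p[[x]]$. In each of the finite quotients $1+x$ has $p$-power order. So there is a homomorphism $\Gamma \to \mathcal O^\times$ with $t^u \mapsto (1+x)^u = 1 + ux + \cdots$. Put
\[ D_{m,i} = \lim_r E_m \otimes \Z[x]/(p^r, x^i) \cong L_p E_m \otimes \Z[x]/x^i, \qquad D = \prod_m D_{m,2m}. \]
These are $\mathcal O$-modules, so $\Gamma$ acts on them.

We claim that $Y = (\Omega^\infty D)_{h\Gamma}$ is $p$-complete. It is the fiber product over $B\Gamma$ of the sheaves $Y_{m,2m}$, where $Y_{m,i} = (\Omega^\infty D_{m,i})_{h\Gamma}$. The fiber of $D_{m,i+1} \to D_{m,i}$ is $L_p E_m$. On it $\mathcal O$ acts through $\widehat\Z_p$, so $\Gamma$ acts trivially. Thus $Y_{m,i+1}$ is the fiber of a map $Y_{m,i} \to \Omega^\infty \Sigma L_p E_m$. Since $Y_{m,0} = B\Gamma$, the claim follows by induction.

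The evident map $X \to Y$ therefore factors through $L_p X$. With the notation of Lemma \ref{lem:divisible} and $N = \pi_1 D$, we get a homomorphism $G \to \pi_1 Y = N \rtimes \Gamma$.

\emph{Step 2: the class $a = (x^{m-1} a_m)_m \in \pi_1(D(U))$ lifts to $G$.} The constant coefficient of the $m$-th summand gives a map $\Omega^\infty E_m \to X$. By Lemma \ref{lem:infinite-loop}, the class $a_m$ determines an element $\tilde a_m \in \pi_1((L_p X)(U))$, whose image in $\pi_1(Y(U))$ is $a_m$. Consider the equations
\[ y_j = \tilde a_j \, [t, y_{j+1}], \qquad j \ge 1. \]
Start from a wedge of circles labelled $t, \tilde a_1, \tilde a_2, \dots$, and attach a $1$-cell for each unknown and a $2$-cell for each equation. This does not change integral homology. The anima $(L_p X)(U)$ is $p$-complete, since $- \times U$ sends $p$-equivalences of anima to $p$-equivalences of sheaves. Hence the equations have a solution in $\pi_1((L_p X)(U))$.

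Map this solution to $\pi_1(Y(U)) = \pi_1(D(U)) \rtimes \Gamma(U)$. Since $\Gamma$ is abelian, the images lie in $\pi_1(D(U))$, where they satisfy $y_j = a_j + x y_{j+1}$. As $x$ is nilpotent on each factor of $D$, the image of $y_1$ is $a$.

The element $y_1$ lies in the kernel of $G \to \Gamma$. By Lemma \ref{lem:divisible}, $a$ is locally divisible by $p$. This proves (1).

\emph{Step 3: an $R$-local group.} For $\ell \in P$ and a local section $g$ of $\Gamma'$, put $\phi_\ell(g) = 1 + g + \dots + g^{\ell-1}$. Let $N'$ be obtained from
\[ N \otimes_{\Z[\Gamma]} \Z[\Gamma'] = \bigoplus_{q \in \Z[1/p] \cap [0,1)} t^q N \]
by inverting all the $\phi_\ell(g)$. In $N' \rtimes \Gamma'$ we have $(n,g)^\ell = (\phi_\ell(g) n, g^\ell)$. So this group is uniquely $\ell$-divisible for $\ell \in P$, and its classifying sheaf is $R$-local. Hence $G \to N' \rtimes \Gamma'$ extends to $G_R$. By uniqueness of roots, the extension sends $t^r$ to $(0,t^r)$.

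By Lemma \ref{lem:divisible}, locally $t^{1/p} y_1 t^{-1/p} = h t^r$ with $h \in G$ and $r \in R$. Comparing first coordinates gives $t^{1/p} a = b$ in $N'$, for a section $b$ of $N$. Thus, in the displayed direct sum, $t^{1/p} a - b$ is locally killed by a finite product of elements $\phi_\ell(g)$.

\emph{Step 4: leading coefficients.} Call a section of $\Z[\Gamma]$ \emph{admissible} if its image in $\mathcal O$ has the form $x^c(p^e u + x w)$, with $u$ a unit of $\widehat\Z_p$ and $w \in \mathcal O$. Products of admissible sections are admissible. We claim that each $\phi_\ell(g)$ locally divides an admissible section in $\Z[\Gamma']$.

We may assume that the class of $g$ in $\Gamma'/\Gamma$ is constant, of order $p^n$. If $n = 0$, then $\phi_\ell(g)$ has constant term $\ell$ and is itself admissible. If $n > 0$, then $g^{p^n} = t^u$ with $u$ a unit. In this case $\phi_\ell(g)$ divides $t^{\ell u} - 1$, whose image is $\ell u x + \cdots$. This proves the claim.

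So locally $f \cdot (t^{1/p} a - b) = 0$ for an admissible $f$. The two terms lie in different summands, hence $f a = 0$ in $N$. After a further cover, this equation holds in $\pi_1(D(V))$ for each member $V$. Let $c$, $e$, $u$ belong to $f$. For $m \ge c$, project the equation to $D_{m,m+c}$. It becomes $x^{m+c-1} p^e u\, a_m = 0$, and (2) follows.
\end{proof}

\begin{prop}\label{prop:necessity}
The $\infty$-topos $\X$ satisfies \condF{}.
\end{prop}
\begin{proof}
Let $E_m$ be $m$-connective, and let $Q$ be as in Remark \ref{rmk:elementwise}. Fix $k \in \Z$ and apply Lemma \ref{lem:jordan} to the sequence $\Sigma^{1-k} E_{m+|k|}$. It shows that $\pi_k Q$ is $p$-divisible and $p$-power torsion. The same argument for the sequence $E_m \sslash p$ shows that the homotopy sheaves of $Q \sslash p$ are $p$-divisible. They are also killed by $p$, so they vanish. Hence $p$ is invertible on the $p$-power torsion sheaves $\pi_k Q$, and $Q = 0$.
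\end{proof}

\section{The Criterion for Arithmetic Fracture Squares}

To finish the proof of the main theorem, we identify $\widehat X$ with $L_p X$ and compute its localization.

\begin{lem}\label{lem:hat-square}
Assume \condF{} and \condC{}, and let $X$ be nilpotent. Then $\widehat X[1/p]$ is $\Q$-local, and $X \cong X[1/p] \times_{\widehat X[1/p]} \widehat X$.
\end{lem}
\begin{proof}
Put $X_n = \tau_{\le n} X$, $Y_n = L_p X_n$ and $V = \tau_{\ge 1} \lim_n Y_n[1/p]$. By Corollary \ref{cor:truncated}, $V$ is $\Q$-local. By Lemma \ref{lem:peq}, the fiber of $Y_n \to Y_n[1/p]$ is $T_n = \fib(X_n \to X_n[1/p])$. By (N2), the truncated sheaves $T_n$ approximate the $p$-torsion sheaf $T = \fib(X \to X[1/p])$. So $T \cong \lim_n T_n$ by \condC{}. Lemma \ref{lem:squares} now gives
\[ X \cong X[1/p] \times_V \widehat X, \qquad \pi_1 V = \pi_1 \widehat X \cdot \pi_1 X[1/p]. \]
It remains to show that $\widehat X[1/p] \to V$ induces an isomorphism on each $\pi_k$, $k \ge 1$.

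The fiber of $\widehat X \to V$ is $T$, and $\pi_k T$ is $p$-power torsion for $k \ge 1$. So $\pi_k \widehat X \to \pi_k V$ has $p$-power torsion kernel, and $p$-power torsion cokernel if $k \ge 2$. Let $w$ be a section of the kernel of $\pi_k \widehat X[1/p] \to \pi_k V$. By Proposition \ref{prop:locnil} and Corollary \ref{cor:locnil}, locally some $w^{p^r}$ comes from $\pi_k \widehat X$. So $w$ is $p$-power torsion in a uniquely $p$-divisible group, and is trivial.

For $k \ge 2$, surjectivity follows since both groups are uniquely $p$-divisible. For $k = 1$ it follows from the displayed product formula, as $X[1/p] \to V$ factors through $\widehat X[1/p]$.
\end{proof}

\begin{prop}\label{prop:hat-is-completion}
Assume \condF{} and \condC{}, and let $X$ be nilpotent. Then $L_p X \cong \widehat X$.
\end{prop}
\begin{proof}
We must show that $X \to \widehat X$ is an $H_*$-isomorphism. Keep the notation of the previous proof and fix $n \ge 2$. Let $W \to Y_n$ be the connected covering that corresponds to the image of $\pi_1 \widehat X$. It is nilpotent. Since $X \to X_n$ has connected fibers, $X_n \to Y_n$ lifts to $W$, and we get a commutative diagram
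\[
\begin{tikzcd}[sep=small]
X \arrow[r] \arrow[d] & \widehat X \arrow[d] & \\
X_n \arrow[r] & W \arrow[r] & Y_n.
\end{tikzcd}
\]
The left vertical map is an isomorphism on $H_i$ for $i < n$. As $n$ is arbitrary, it suffices to prove the same for $\widehat X \to W$ and $X_n \to W$.

By Lemma \ref{lem:hat}(2), the fiber of $\widehat X \to W$ is $\widehat Z$, where $Z = \tau_{\ge n+1} X$. By Lemma \ref{lem:hat-square}, the fiber of $\widehat Z \to \widehat Z[1/p]$ is that of $Z \to Z[1/p]$, so it is $n$-connective. Moreover $\tilde H_*(\widehat Z[1/p]) = 0$ by Proposition \ref{prop:locnil} and Corollary \ref{cor:locnil}. Hence $\tilde H_i(\widehat Z) = 0$ for $i < n$. The Serre spectral sequence and transfer show that $H_i(\widehat X) \cong H_i(W)$ for $i < n$.

Now put $A = X_n[1/p] \times_{W[1/p]} W$. The map $\pi_1 \widehat X \to \pi_1 W$ is onto. By (N2) and uniqueness of roots, so is $\pi_1 \widehat X[1/p] \to \pi_1 W[1/p]$. The product formula of the previous proof therefore gives $\pi_1 W[1/p] = \pi_1 W \cdot \pi_1 X_n[1/p]$. So $A$ is connected.

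Both $W \to Y_n$ and $W[1/p] \to Y_n[1/p]$ are coverings. Hence
\[ A \to X_n[1/p] \times_{Y_n[1/p]} Y_n \cong X_n \]
is $0$-truncated. Its section $X_n \to A$ is thus a monomorphism between connected sheaves, and so an equivalence. By Lemma \ref{lem:peq}, $X_n \to W$ is a $p$-equivalence.
\end{proof}

\begin{thm}\label{thm:main}
Let $\X$ be a hypercomplete $\infty$-topos.
\begin{enumerate}
\item If $\X$ has $R$-fracture squares, then it satisfies \condF{} for all $p \in P$.
\item If $\X$ satisfies \condF{} and \condC{} for all $p \in P$, then it has $R$-fracture squares. In this case, for nilpotent $X$ and $p \in P$, the sheaf $L_p X$ is locally nilpotent and equals $\tau_{\ge 1} \lim_n L_p \tau_{\le n} X$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Proposition \ref{prop:necessity}. In (2), the claims about $L_p X$ are Propositions \ref{prop:hat-is-completion} and \ref{prop:locnil}. Lemma \ref{lem:hat-square} then verifies the hypotheses of Proposition \ref{prop:one-prime}.
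\end{proof}

\appendix

\section{Examples and Counterexamples}

We now check the conditions of Theorem \ref{thm:main} in examples, which proves Theorems \ref{intro:examples} and \ref{intro:counter}. A class of objects $U$ \emph{generates} $\X$ if the functors $\Map(U,-)$ are jointly conservative. Every object is then covered by objects of the class. We write $\cd_p U \le d$ if $H^i(U,A) = 0$ for all $i > d$ and all $p$-power torsion abelian sheaves $A$ on $\X_{/U}$.

\begin{prop}\label{prop:examples}
Each of the following assumptions implies \condF{} and \condC{}.
\begin{enumerate}
\item The objects of finite homotopy dimension generate $\X$.
\item For some $d$, every object is covered by objects $U$ with $\cd_p U \le d$.
\item Condition \condC{} holds, and every object is covered by objects $U$ with $\cd_p U < \infty$.
\item For some $d$ and all $n$, countable products of $(n+d)$-connective maps are $n$-connective.
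\end{enumerate}
\end{prop}
\begin{proof}
(1) If $U$ has homotopy dimension $\le d$, then $\Map(U,-)$ lowers connectivity by at most $d$ \cite[Lemma 7.2.1.7]{HTT}. So $T(U) \cong \lim_n (\tau_{\le n} T)(U)$ for every $T$, which gives \condC{}. Also $(L_p E_m)(U)$ is $(m-d-1)$-connective, so \condF{} follows from Remark \ref{rmk:elementwise}.

(3) By \condC{}, $E_m \sslash p^r$ is the limit of its truncations. Hence, if $\cd_p U \le d$, its sections over $U$ are $(m-d)$-connective. Conclude as in (1).

(2) Let $T$ be $p$-torsion and $n > d$. The map $\tau_{\le n+1} T \to \tau_{\le n} T$ is an $(n+1)$-gerbe banded by a $p$-power torsion sheaf. It is therefore $(n+1-d)$-connective on sections over any $U$ with $\cd_p U \le d$. So $\lim_i \tau_{\le i} T \to \tau_{\le n} T$ is $(n-d)$-connective on these sections, and hence in $\X$. It follows that $T \to \lim_i \tau_{\le i} T$ is $\infty$-connective. Thus \condC{} holds and (3) applies.

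(4) This is the axiom $\mathsf{CC}_d$ of Anel--Barton, so $\X$ is Postnikov-complete by \cite[Theorem 1.1]{AB}. The complex $L_p E_m$ is $(m-d-1)$-connective, and $\prod_{m > c} L_p E_m$ is $(c-2d)$-connective. Hence $Q = 0$ in Remark \ref{rmk:elementwise}.
\end{proof}

\begin{rmk}
Suppose that $\X$ has a locally finite-dimensional cover $(f_i^*)_i$, with left adjoints $f_{i,!}$. The objects $f_{i,!} U$, for $U \in \mathcal U_i$ of homotopy dimension $\le n_i$, generate $\X$. By adjunction they have homotopy dimension $\le n_i$. So case (1) recovers the main theorem of \cite{MatF}. Hypersheaves on a replete topos satisfy (4) with $d = 0$; see \cite[Theorem 1.2 and Section 2.2]{AB} and the earlier work \cite{MonR}.
\end{rmk}

For the next two results we use the following observation. Suppose that $\X$ has a point $\xi$, bounded complexes $E_m$ which are $(m-1)$-connective, and global classes $a_m \in \pi_0((L_p E_m)(*))$ whose germs at $\xi$ are all nonzero. Then \condF{} fails, by Remark \ref{rmk:elementwise} applied to $\Sigma E_m$. It also fails in the Postnikov completion of $\X$. Indeed, $L_p E_m$ is bounded above, the two $\infty$-topoi have the same truncated objects \cite[Theorem A.7.2.4]{SAG}, and points extend to the completion. If $\X$ has enough points, then so does the completion, since equivalences there are detected on truncations.

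The sheaves in the next proof are similar to those used in \cite{AB} for finite-dimensional cubes.

\begin{prop}\label{prop:cube}
For every $p$, condition \condF{} fails for hypersheaves on $C = [0,1]^\N$ and for their Postnikov completion.
\end{prop}
\begin{proof}
For each $m$, choose open $m$-balls $B_{m,j} \subset (0,1)^m \times \{0\}$, $j \ge 1$, which converge to the origin $\xi$. Let $A_m$ be the direct sum over $j$ of the extensions by zero of the constant sheaves $\Z$ on $B_{m,j}$. Let $o_j \in H^m(C, A_m)$ be the orientation class of $B_{m,j}$. The series $\sum_j p^j o_j$ defines an element of $\lim_r H^m(C, A_m/p^r)$. Lift it to $a_m \in \pi_0((L_p \Sigma^m A_m)(C))$.

Every neighborhood of $\xi$ contains the closure of some $B_{m,j}$. On that neighborhood, $a_m$ maps to $p^j \neq 0$ in $H^m_c(B_{m,j}, \Z/p^{j+1})$. So all germs of the $a_m$ at $\xi$ are nonzero.
\end{proof}

\begin{prop}\label{prop:fields}
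Let $k$ be a field. Hypersheaves on its small \'etale site have $R$-fracture squares if and only if, for each $p \in P$, some finite separable extension $k'/k$ has $\cd_p k' < \infty$.
\end{prop}
\begin{proof}
If such a $k'$ exists, then Proposition \ref{prop:examples}(2) applies to its finite separable extensions. Suppose that there is none for some $p \in P$. We show that \condF{} fails, using standard facts on $\cd_p$ from \cite{Ser}.

The characteristic of $k$ is not $p$. The Galois group of $k(\mu_{p^\infty})/k(\mu_{p^2})$ is trivial or $\Z_p$, so $\cd_p k(\mu_{p^\infty}) = \infty$. Let $K$ be the fixed field of a pro-$p$ Sylow subgroup of the absolute Galois group of $k(\mu_{p^\infty})$. Then $H^m(K, \Z/p) \neq 0$ for all $m$.

The norm residue theorem \cite{Voe} states that $K^M_n(K)/p^r \cong H^n(K, \Z/p^r(n))$. So there is a symbol $\sigma = \{\alpha_1, \dots, \alpha_m\}$ over $K$ which is nonzero modulo $p$. Tate twists are trivial over $K$, so the theorem also shows that $H^{m-1}(K, \Z/p^r) \to H^{m-1}(K, \Z/p^{r-1})$ is onto. Hence $p^{r-1} \colon H^m(K, \Z/p) \to H^m(K, \Z/p^r)$ is injective. Thus the class of $\sigma$ modulo $p^r$ has order $p^r$.

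Put $k_m = k(\alpha_1, \dots, \alpha_m)$. Let $A_m$ be the pushforward of $\Q_p/\Z_p(m)$ from $k_m$ to $k$, and let $E_m = \Sigma^{m-1} A_m$. The symbol defines an element of
\[ \lim_r H^m(k_m, \Z/p^r(m)) = \lim_r \pi_0((E_m \sslash p^r)(k)). \]
Lift it to $a_m \in \pi_0((L_p E_m)(k))$. If $a_m$ vanished over a finite separable extension $k'$, then by corestriction $[k':k]$ would kill all these classes. This contradicts their unbounded order. So every $a_m$ has nonzero germ at the geometric point.
\end{proof}

Finally, we show that no condition on $\D(\X)$ and its t-structure alone can decide the question for all hypercomplete $\infty$-topoi.

\begin{prop}\label{prop:adams}
Let $R \neq \Z$. There is an $\infty$-topos $\X$ with enough points which does not have $R$-fracture squares, although $\D(\X) \simeq \Fun(\Delta^1, \D(\Z))$ with the pointwise t-structure. In particular, $\X$ satisfies \condF{} for every prime $p$.
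\end{prop}
\begin{proof}
Fix $p \in P$. By \cite{Ada} there are a simply connected mod $p$ Moore space $M$ and a map $v \colon \Sigma^q M \to M$, with $q \ge 2$, which induces an isomorphism in complex K-theory. For $n \ge 1$ put $K_n = \bigvee_{m \ge n} \Sigma^{(n-1)q+m} M$. The suspensions of $v$ define maps $K_{n+1} \to K_n$.

The functor $\Phi = \colim_n \Map(K_n, -) \colon \An \to \An$ is accessible and left exact. So the triples $(A, A', A' \to \Phi A)$ of two anima and a map form an $\infty$-topos $\X$ \cite[Section A.8]{HA}. Evaluation at $A$ and at $A'$ gives two jointly conservative points. The maps $K_{n+1} \to K_n$ are null on reduced integral chains for degree reasons. So $\Phi$ induces the identity functor of $\D(\Z)$, which gives the description of $\D(\X)$.

Put $J_m = \tau_{\ge m+1}(KU \sslash p)$ and $F = \prod_{m \ge 1} (\Omega^\infty J_m)^{p^m}$. Let the discrete group $\Z_p$ act on the $m$-th factor by cyclic permutation, through $\Z/p^m$. Write $t$ for the generator of $\Z \subset \Z_p$ and $x = t-1$. The anima $B = F_{h\Z}$ is nilpotent. The anima $B' = F_{h\Z_p}$ is a limit of nilpotent anima whose homotopy groups are finite $p$-groups, so it is $p$-complete. Therefore $X = (B, S^1 \to \Phi B)$ is nilpotent with $\pi_1 X = \Z$, and $Y = (B', \mathrm{id}_{\Phi B'})$ is $p$-complete by adjunction.

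We have $\pi_1 \Phi B = N \rtimes \Z$ and $\pi_1 \Phi B' = N \rtimes \Z_p$, where $N = \colim_n [\Sigma K_n, F]$ is killed by $p^2$. Choose a nonzero class
\[ a_m \in [\Sigma^{m+1} M, \Omega^\infty J_m] = (KU \sslash p)^0(\Sigma^{m+1} M) \cong \Z/p. \]
Regard it as an element of $[\Sigma K_1, F]$, using the $m$-th wedge summand and the first coordinate of the $m$-th factor. It restricts nontrivially to $K_n$ exactly when $n \le m$. Hence the elements $y_j = \sum_{m \ge j} x^{m-j} a_m$ of $N$ satisfy $y_j = x y_{j+1}$. Moreover $y_1 \neq 0$, since the first coordinate of $x^{m-1} a_m$ is $\pm a_m$.

Let $L$ be the presentation complex of $\langle t, y_1, y_2, \dots \mid y_j = [t, y_{j+1}] \rangle$. The inclusion $S^1 \to L$ is a homology equivalence, and the elements just constructed extend $S^1 \to \Phi B$ over $L$. So $X \to (B, L \to \Phi B)$ is a $p$-equivalence, and the map from its target to $Y$ factors through $L_p X$. At the second point, $y_1$ is therefore the image of a commutator in $\pi_1 L_p X$.

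If $\X$ had $R$-fracture squares, Lemma \ref{lem:divisible} would make $y_1$ a $p^2$-th power in $N \rtimes \Z_p$. The root would lie in $N$, since $\Z_p$ is torsion-free. This forces $y_1 = 0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} J.~F. Adams, \emph{On the groups $J(X)$, IV}, Topology 5 (1966).

\bibitem{AB} M. Anel and R. Barton, \emph{Choice axioms and Postnikov completeness}, arXiv:2403.19772.

\bibitem{AFH} A. Asok, J. Fasel and M.~J. Hopkins, \emph{Localization and nilpotent spaces in $\mathbb A^1$-homotopy theory}, Compos. Math. 158 (2022).

\bibitem{BEM} T. Bachmann, A. Engelmann and K. Mattis, \emph{Monadic resolutions for generalized spaces}, arXiv:2511.07064.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CP} C. Casacuberta and G. Peschke, \emph{Localizing with respect to self-maps of the circle}, Trans. Amer. Math. Soc. 339 (1993).

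\bibitem{Cur} E.~B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. 82 (1965), 386--413.

\bibitem{FOS} E. Dror Farjoun, K. Orr and S. Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. 66 (1989).

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{IM} S.~O. Ivanov and R. Mikhailov, \emph{A finite $\Q$-bad space}, Geom. Topol. 23 (2019).

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{MakR} M. Makkai and G.~E. Reyes, \emph{First order categorical logic}, Lecture Notes in Math. 611, Springer, 1977.

\bibitem{MatP} K. Mattis, \emph{Unstable $p$-completion in motivic homotopy theory}, arXiv:2401.17848.

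\bibitem{MatF} K. Mattis, \emph{Unstable arithmetic fracture squares in $\infty$-topoi}, arXiv:2404.18618.

\bibitem{MatE} K. Mattis, \emph{Unstable \'etale motives}, arXiv:2507.20320.

\bibitem{MonR} S. Mondal and E. Reinecke, \emph{On Postnikov completeness for replete topoi}, arXiv:2210.14146.

\bibitem{Qui} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem{Ron} A. Ronan, \emph{Completion preserves homotopy fibre squares of connected nilpotent spaces}, arXiv:2209.00478.

\bibitem{Sco} L. Scoccola, \emph{Nilpotent types and fracture squares in homotopy type theory}, Math. Structures Comput. Sci. 30 (2020), arXiv:1903.03245.

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
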